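\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=purple,linkcolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\Ppoly}{\mathrm{P}/\mathrm{poly}}
\newcommand{\nxt}{\mathsf{nxt}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\val}[1]{\operatorname{val}(#1)}
\newcommand{\Sima}{\v{S}\'{\i}ma}

\title{The Power of One and Two Analog Neurons:\\
A Collapse of the Analog Neuron Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

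\begin{document}
\maketitle

\begin{abstract}
A recurrent network of threshold gates is a finite automaton. It becomes Turing complete once three of its neurons may take analog values. \Sima{} arranged the networks in between into a hierarchy by their number of analog neurons, and left open whether two suffice. We show that they do: with rational weights, two saturated-linear neurons simulate every Turing machine with quadratic overhead. We then show that with real weights, one is enough. Every language is decided by a network with a single analog neuron and at most one irrational weight. In polynomial time, these networks decide exactly P/poly, like the unrestricted analog networks of Siegelmann and Sontag. Both results concern the offline protocol, in which the time between two input letters is not bounded. The second result contradicts a published lower bound, by which no offline network with one analog neuron and real weights recognizes $\{0^n1^n \mid n\ge1\}$. We therefore also give a short, separate counterexample to that bound.
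\end{abstract}

\section{Introduction}\label{sec:intro}

The power of recurrent neural networks with the saturated-linear activation depends on the numbers that they may use. With integer weights they are finite automata \cite{Minsky}. With rational weights they simulate Turing machines \cite{SS95}. With real weights they decide every language in exponential time, and exactly $\Ppoly$ in polynomial time \cite{SS94}.

The step from finite automata to Turing machines is due to neurons that hold numbers of unbounded precision. To measure this resource, \Sima{} \cite{Sima18,Sima19,Sima20,Sima22} introduced \emph{$\alpha$ANN}: recurrent networks with any finite number of binary threshold neurons and only $\alpha$ analog neurons. The classes of languages that they accept for $\alpha=0,1,2,\dots$ form the \emph{analog neuron hierarchy}. This paper is about the point at which the hierarchy stops growing. In other words, \emph{how many analog neurons does a network need to reach its full power?}

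\textbf{Connections to Turing machines.}
For rational weights, 0ANN accept the regular languages, and 1ANN accept some languages that are not context-free \cite{Sima19}. Every deterministic pushdown automaton can be simulated by a 2ANN \cite{Sima20}, and every Turing machine by a 3ANN, with linear overhead \cite{Sima18,Sima20}. Whether 2ANN are weaker than 3ANN was left open \cite{Sima20,Sima22}. Two real numbers are known to suffice for piecewise affine maps \cite{Moore,KCG}. Those maps, however, use different linear parts on different pieces, while the analog neurons of a network are connected by one fixed matrix.

\textbf{Our first contribution} settles this question.

\begin{theorem}\label{thm:two}
Every Turing machine that runs in time $T$ and space $S$ can be simulated by a 2ANN with rational weights in time $O(TS)$. In particular, rational 2ANN decide exactly the decidable languages, and in polynomial time exactly $\Ptime$.
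\end{theorem}

Thus a third analog neuron adds no language and saves at most a quadratic amount of time in the simulation of Turing machines. Section~\ref{sec:two} states precisely how the machine receives its input, and also covers recursively enumerable languages.

\textbf{Connections to circuit complexity.}
Siegelmann and Sontag \cite{SS94} encode a family of circuits in one real weight. Their network decodes the circuit for the current input length and evaluates it, using further analog neurons as working memory. It is natural to expect that some working memory besides the decoder is needed. \textbf{Our second contribution} is that one neuron can hold the circuits, the input and all intermediate values at the same time.

\begin{theorem}\label{thm:one}
Let $L$ have circuits of size at most $s(n)$. Then $L$ is decided in time $O\big((\sum_{k\le n}(s(k)+1))^6\big)$ by a 1ANN in which all weights but one are rational. In particular, such networks decide every language in time $2^{O(n)}$, and in polynomial time they decide exactly $\Ppoly$.
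\end{theorem}

Both counts are optimal. Without an analog neuron only regular languages are decided, and without an irrational weight only decidable ones. The upper bound $\Ppoly$ is known \cite{Koiran}; the new part is the construction. If $L$ is decidable, then the exceptional weight can be chosen computable.

Theorem~\ref{thm:one} conflicts with the literature. In \cite{Sima19b,Sima20} it is stated that
\[ L_\# = \{0^n1^n \mid n\ge 1\} \]
cannot be recognized by any 1ANN with real weights, even offline. The statement is repeated in \cite{Sima22}, where \emph{offline} is defined to mean that the time between consecutive input letters and the delay of the output are unbounded. We use that definition and the network model of that paper. Given the conflict, \textbf{our third contribution} is a direct proof of the following special case, short enough to be checked by hand.

\begin{theorem}\label{thm:count}
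The language $L_\#$ is decided offline by a 1ANN with real weights.
\end{theorem}

Our networks wait longer and longer between input letters. They say nothing against the lower bounds of \cite{Sima20,Sima22} for the \emph{online} protocol, where the waiting time is bounded by a constant.

\textbf{Technical challenges.}
The usual way to store a word in a neuron is as the base-$B$ expansion of its state \cite{SS95}. Pushing a letter divides the state by $B$, and popping one multiplies it by $B$. A stack needs both operations, but a neuron has only one self-weight. So two neurons appear to give only one stack.

We do not try to build two stacks. We choose the weights so that the first neuron can only push and the \emph{sum} of the two neurons can only pop. When the second neuron is driven into saturation at $0$, the sum becomes equal to the first neuron. This copies an arbitrarily long word in one step, from the place where it was written to the place where it can be read. Repeated copying lets the network sweep back and forth over a tape.

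With one neuron there is a single multiplier, so we must give up pushing altogether. Our neuron pops a digit in every round. It writes by adding a real constant $\theta$ to its state: a nonzero digit at position $m$ of $\theta$ is then read $m$ rounds later. Each write therefore sends pulses to infinitely many future rounds. We must keep these pulses from reaching the wrong gates, and also from piling up and causing carries. Both problems are solved by evaluating gates at times that form a $B_3$ set, a classical strengthening of a Sidon set.

The idea of evaluating a circuit gate by gate with one time-invariant sequence of weights also appears in work on autoregressive threshold predictors \cite{Joshi,MJV}. There, a window of past outputs is available as memory, and the model grows with the circuit. Here the network is fixed, and its only unbounded memory is one number.

\textbf{Notation.}
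Throughout, $\Sigma$ is a finite alphabet. A circuit for words of length $n$ has an input for each statement ``$x_k=a$'' with $k\le n$ and $a\in\Sigma$. Its gates are NOR gates with at most two inputs, its output is a gate, and its size is its number of gates. A NOR gate without inputs has value $1$. The class $\Ppoly$ consists of the languages with circuits of polynomial size or, equivalently, those decidable in polynomial time with polynomial advice.

\section{Analog networks and their languages}\label{sec:prelims}

We follow the definitions in \cite{Sima22}.

\textbf{Networks.}
An \emph{$\alpha$ANN} has a finite set $V$ of neurons, of which $\alpha$ are \emph{analog} and the others \emph{binary}. It has real weights $w_{ji}$, real biases $w_{j0}$, and a fixed initial state. At time $t$, neuron $j$ has state $y_j^{(t)}$ and \emph{excitation}
\[ \xi_j^{(t)} = w_{j0}+\sum_{i\in V} w_{ji}\,y_i^{(t)} . \]
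All neurons are updated in parallel. A binary neuron takes the state $1$ if $\xi_j^{(t)}\ge0$, and $0$ otherwise. An analog neuron takes the state $\min\{1,\max\{0,\xi_j^{(t)}\}\}$. The network is \emph{rational} if its weights, biases and initial state are.

\textbf{Languages accepted by networks.}
Among the binary neurons are one input neuron for each letter, a neuron $\nxt$, and a neuron $\out$. The network asks for a letter by firing $\nxt$. Let $\tau_1<\tau_2<\cdots$ be the times $t$ with $y_{\nxt}^{(t-1)}=1$. At time $\tau_k$, the input neuron of the letter $x_k$ is set to $1$. In all other cases, input neurons are set to $0$.

The \emph{verdict} on $x_1\cdots x_n$ is the state of $\out$ at time $\tau_{n+1}$. The word is \emph{accepted} if $\tau_{n+1}$ exists and the verdict is $1$. The network \emph{decides} the language that it accepts if every word gets a verdict, and it does so \emph{in time $T(n)$} if always $\tau_{n+1}\le T(n)$. This is the offline protocol. The online protocol requires in addition that $\tau_{k+1}-\tau_k$ be bounded by a constant.

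\textbf{Controllers.}
It is convenient to regard the binary neurons as a finite automaton. They need three time steps to perform one transition, and the analog neurons keep evolving meanwhile. The following definition accounts for this.

A \emph{controller} of dimension $\alpha$ consists of
\begin{itemize}
\item a matrix $W\in\Q^{\alpha\times\alpha}$ with nonnegative entries;
\item a finite set $Q$ of states, an initial state $q_0$, and sets $F\subseteq P\subseteq Q$ of \emph{accepting} and \emph{prompting} states;
\item finitely many \emph{tests} $\langle c_h,v\rangle\ge e_h$ for $h=1,\dots,m$, with rational $c_h$ and $e_h$;
\item a transition function $\delta\colon Q\times(\Sigma\cup\{\varepsilon\})\times\{0,1\}^m\to Q\times\R^\alpha$.
\end{itemize}
It runs in \emph{rounds} $r=0,1,2,\dots$, starting in state $q_0$ with the vector $v_0=0$. Let $a_r$ be the next input letter if $r\ge1$ and $q_{r-1}\in P$, and let $a_r=\varepsilon$ otherwise. Let $\chi_r$ list the outcomes of the tests on $v_r$. Then
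\begin{equation}\label{eq:round}
(q_{r+1},b_r)=\delta(q_r,a_r,\chi_r), \qquad v_{r+1}=\max\{0,\;W^3v_r+b_r\},
\end{equation}
where the maximum is taken in each coordinate. We call $b_r$ the \emph{shift}. If $r$ is the $(n+1)$-st round with $q_r\in P$, then the verdict on $x_1\cdots x_n$ is $1$ exactly if $q_r\in F$. The controller is \emph{bounded} if there is an $R$ such that $v_r\in[0,R]^\alpha$ in all rounds on all inputs.

\begin{lemma}\label{lem:controller}
For every bounded controller of dimension $\alpha$, there is an $\alpha$ANN that gives the same verdicts. A verdict of round $r$ is given at time $3r+3$. Moreover:
\begin{enumerate}
\item If all shifts are rational, then the network is rational.
\item Suppose that $\alpha=1$ and that, for some $\theta\in\R$ and $f\colon Q\to\{0,1\}$, every shift chosen in state $q$ lies in $f(q)\theta+\Q$. Then the network is rational except for one weight, which is a rational multiple of $\theta$.
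\end{enumerate}
\end{lemma}

The proof is the standard translation of automata into threshold gates, and is given in Appendix~\ref{app:controller}.

\section{2ANN and Turing machines}\label{sec:two}

We now prove Theorem~\ref{thm:two}. To match the input protocol of networks, we use \emph{prompting Turing machines}. These are deterministic multitape machines that start on blank tapes. Some of their states are prompting, and some of those are accepting. A transition out of a prompting state consumes the next input letter and may depend on it. The $(n+1)$-st visit to a prompting state gives the verdict on $x_1\cdots x_n$.

\begin{proposition}\label{prop:two}
For every prompting Turing machine $M$, there is a rational 2ANN that gives the same verdicts. If $M$ gives a verdict within $T\ge1$ steps and visits at most $S$ cells of each tape until then, the network gives it at time $O(TS)$.
\end{proposition}

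The proof has three steps. Step~I implements a machine with two simple operations on words. Step~II turns these operations into passes over a tape. Step~III simulates $M$ by such passes.

\paragraph{Step I: Writing in one neuron and reading from the sum}
Fix an integer $\beta\ge2$, and put $B=\beta^3$ and $\Gamma=\{0,\dots,B-1\}$. We consider infinite words over $\Gamma$ with finitely many nonzero letters. For such a word $Z=z_1z_2\cdots$, let
\[ \val{Z}=\sum_{i\ge1}z_iB^{-i}\in[0,1). \]
Its first letter is $z_1=\lfloor B\val{Z}\rfloor$.

A \emph{copy machine} has a finite control and two such words $(U,Z)$, both initially $00\cdots$. It receives input and gives verdicts in the same way as a controller. In each round it sees the first letter $d$ of $Z=dZ'$, chooses a letter $a\in\Gamma$, and performs one of the operations
\[ \move(a)\colon (U,Z)\mapsto(aU,Z'), \qquad\qquad \cpy(a)\colon (U,Z)\mapsto(aU,aU). \]

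\begin{lemma}\label{lem:copy}
Every copy machine is simulated, round by round, by a bounded controller of dimension~$2$ with rational shifts.
\end{lemma}

\begin{proof}
Take
\[ W=\begin{pmatrix} \beta^{-1} & 0\\ \beta-\beta^{-1} & \beta\end{pmatrix}. \]
Describe a vector $v\in\R^2$ by its first coordinate $u$ and the sum $s$ of its coordinates. Both columns of $W$ sum to $\beta$. Hence $W$ maps $(u,s)$ to $(u/\beta,\beta s)$, and $W^3$ maps $(u,s)$ to $(u/B,Bs)$.

The controller stores the state of the copy machine and a bit $o$. It maintains
\begin{equation}\label{eq:invariant}
u=\val{U},\qquad s=o+\val{Z}.
\end{equation}
Initially this holds with $o=0$. The tests are $s\ge o'+d'/B$ for all $o'\in\{0,1\}$ and $d'\in\Gamma$. Together with $o$, they determine the first letter $d$ of $Z$.

For $\move(a)$, the controller uses the shift $b=(a/B,\;1-Bo-d-a/B)$. The first coordinate of $W^3v+b$ is $(u+a)/B=\val{aU}$. The sum of its coordinates is
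\[ Bs+1-Bo-d=1+B\val{Z}-d=1+\val{Z'}. \]
Its second coordinate is therefore $1+\val{Z'}-\val{aU}>0$. So the maximum in \eqref{eq:round} changes nothing, and \eqref{eq:invariant} holds with $o=1$.

For $\cpy(a)$, the controller uses the shift $b=(a/B,\,-2B)$. The first coordinate of $W^3v+b$ is again $\val{aU}$. The second is $Bs-u/B-2B$, which is negative because $s<2$. The maximum in \eqref{eq:round} replaces it by $0$. Now $s=u=\val{aU}$, so \eqref{eq:invariant} holds with $o=0$.

In both cases the new vector lies in $[0,2]^2$.
\end{proof}

\paragraph{Step II: Passes over a tape}
Let $\Delta\subsetneq\Gamma$ and $\#\in\Gamma\setminus\Delta$. We say that a copy machine \emph{holds} a finite word $w\in\Delta^+$ if $U=Z$ and this word begins with $\#w\#$. Whatever follows is irrelevant. From its initial configuration, the machine can reach one that holds a given letter $c\in\Delta$ by performing $\move(\#)$, $\move(c)$, $\cpy(\#)$.

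In a \emph{pass} over $w=w_1\cdots w_k$, a finite control reads the letters from left to right. It replaces each $w_i$ by a letter $w_i'\in\Delta$ as it goes. At the end it may append one further letter of $\Delta$. Let $w'$ be the resulting word.

\begin{lemma}\label{lem:pass}
A copy machine that holds $w$ can carry out a pass in at most $|w|+3$ rounds. Afterwards it holds the reversal of $w'$.
\end{lemma}

\begin{proof}
The machine first performs $\move(\#)$, which removes the leading $\#$ from $Z$. In the next $k$ rounds it sees $w_1,\dots,w_k$ and performs $\move(w_1'),\dots,\move(w_k')$. Then it sees $\#$. If a letter $c$ is to be appended, it performs $\move(c)$. Finally it performs $\cpy(\#)$. In total, it has pushed the letters of $\#w'\#$ onto $U$ from left to right, and it has set $Z=U$.
\end{proof}

\paragraph{Step III: Simulating the Turing machine}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
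Align the tapes of $M$ at the initial head positions. A letter of $\Delta$ describes one position: for each tape, it gives the symbol there and a mark that says whether the head is there. Choose $\beta$ so that $B>|\Delta|$. Between simulated steps, the copy machine holds the word that describes all positions visited so far. This word has length at most $2S$. The state of $M$ is kept in the finite control.

One step of $M$ takes four passes. By Lemma~\ref{lem:pass}, their directions alternate.
\begin{enumerate}
\item The first pass goes to the right and collects the symbols under the heads. If $M$ is in a prompting state, the copy machine prompts in the first round of this pass, with the verdict of $M$, and stores the letter that it receives. After the pass, it knows the transition of $M$.
\item The second pass goes to the left. It overwrites the symbols under the heads. For each head that moves left, it erases the mark and puts it on the next position that it reads. If a mark leaves the word, it appends a blank position to carry it.
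\item The third pass goes to the right and moves the marks of the heads that move right, in the same way.
\item The fourth pass changes nothing and restores the orientation.
\end{enumerate}
So each step takes $O(S)$ rounds. Lemmas~\ref{lem:copy} and~\ref{lem:controller} give the network.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The simulation is Proposition~\ref{prop:two}. An ordinary machine that decides $L$ yields a prompting machine, which stores the letters received so far and decides each prefix in turn. This preserves polynomial time. Conversely, the states of a rational network at time $t$ have $O(t)$ bits. Hence a Turing machine can simulate the network with polynomial overhead.
\end{proof}

A recursively enumerable language need not allow a verdict on every prefix, so we mark the end of the input with a new letter $\$$.

\begin{corollary}
A language $L$ is recursively enumerable if and only if $L\$$ is accepted by a rational 2ANN.
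\end{corollary}

\begin{proof}
Let a prompting machine reject and store its input until the first $\$$. It then runs a semi-decision procedure for $L$, and gives the verdict $1$ if this procedure accepts. It rejects all longer words. Now apply Proposition~\ref{prop:two}. The converse follows by simulating the network.
\end{proof}

\section{1ANN and counting}\label{sec:count}

In this section we turn one neuron into a delay line and prove Theorem~\ref{thm:count}. Again let $\beta\ge2$ be an integer and $B=\beta^3$. We use controllers of dimension $1$ with $W=(\beta)$ and the tests $v\ge d/B$ for $d=0,\dots,B-1$. The \emph{digit} $d_r$ of round $r$ is the largest such $d$ with $v_r\ge d/B$.

In round $r$ the controller will \emph{emit} a bounded sequence $g^{(r)}=(g^{(r)}_1,g^{(r)}_2,\dots)$ of nonnegative integers. This means that it uses the shift
\[ b_r=-d_r+\sum_{m\ge1}g^{(r)}_mB^{-m}. \]
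Each controller has only finitely many sequences to choose from, and emits the zero sequence unless we say otherwise. We think of $g^{(r)}_m$ as a pulse that arrives in round $r+m$. The total that arrives in round $t$ from emissions before round $r$ is
\[ e_r(t)=\sum_{r'<\min\{r,t\}} g^{(r')}_{t-r'} . \]

\begin{lemma}\label{lem:delay}
If $e_r(t)\le B-2$ for all $t$, then
\[ v_r=\sum_{t\ge r}e_r(t)B^{r-t-1}<1 \qquad\text{and}\qquad d_r=e_r(r). \]
\end{lemma}

\begin{proof}
The hypothesis for $r$ implies the one for all smaller rounds, so we can use induction. The formula for $v_0=0$ is clear. Suppose that the formula holds for $v_r$. Then
\[ Bv_r=e_r(r)+\sum_{t>r}e_r(t)B^{r-t}, \]
and the last sum is at most $(B-2)/(B-1)<1$. This gives $v_r<1$ and $d_r=e_r(r)$. The number
\[ Bv_r+b_r=\sum_{t>r}\big(e_r(t)+g^{(r)}_{t-r}\big)B^{r-t}=\sum_{t\ge r+1}e_{r+1}(t)B^{r-t} \]
is nonnegative, so it equals $v_{r+1}$.
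\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\beta=2$, so that $B=8$. The controller keeps track of whether the letters received so far form a word in $0^*$, a word in $0^+1^+$, or neither. It obeys three rules.
\begin{enumerate}
\item In round $0$ it emits the sequence with $g_m=2$ if $m\in\{4,4^2,4^3,\dots\}$, and $g_m=0$ otherwise.
\item When it receives its first letter $1$, after at least one letter $0$, it emits the sequence with $g_m=1$ if $m=4^{2j+1}-4^{j+1}-2$ for some $j\ge1$, and $g_m=0$ otherwise.
\item Its state in round $r+1$ is prompting if and only if $d_r\ge2$. This state is accepting if and only if $d_r=3$ and the letters received so far form a word in $0^+1^+$.
\end{enumerate}
At most two nonzero sequences are emitted, so always $e_r(t)\le3$. By Lemma~\ref{lem:delay}, the controller is bounded, and $d_r\ge2$ holds exactly in the rounds $r=4^k$ with $k\ge1$. Thus the $k$-th prompt occurs in round $4^k+1$, and $x_k$ is received in round $4^k+2$. In particular, every word gets a verdict.

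Words outside $0^+1^+$ are rejected. Suppose that the input begins with $0^n1$, where $n\ge1$. Then the second sequence is emitted in round $4^{n+1}+2$. Its pulses arrive in the rounds
\[ 4^{n+1}+4^{2j+1}-4^{j+1},\qquad j\ge1. \]
Such a round equals $4^k$ if and only if $4^{n+1}+4^{2j+1}=4^k+4^{j+1}$. A sum of two powers of $4$ determines its summands, and $2j+1\ne j+1$. So this happens exactly for $j=n$ and $k=2n+1$.

The digit $3$ therefore occurs only just before prompt number $2n+1$, which gives the verdict on $x_1\cdots x_{2n}$. Hence $0^n1^\ell$ is accepted if and only if $\ell=n$. Lemma~\ref{lem:controller} gives the network.
\end{proof}

\section{1ANN and P/poly}\label{sec:one}

We now prove Theorem~\ref{thm:one}. Let $C_0,C_1,\dots$ be circuits for $L$, where $C_n$ has size at most $s(n)$. Step~I joins them into one infinite circuit. Step~II assigns a round to each of its nodes, and controls the pulses that miss their target. Step~III defines the weight and the controller.

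\paragraph{Step I: One infinite circuit}
We list \emph{nodes} $1,2,3,\dots$ as follows. For $n=0,1,2,\dots$ in turn, we list
\begin{itemize}
\item the gates of $C_n$, in topological order;
\item one \emph{prompt node}, whose only predecessor is the output gate of $C_n$;
\item for each $a\in\Sigma$, one \emph{letter node} without predecessors, which stands for ``$x_{n+1}=a$''.
\end{itemize}
The inputs of $C_n$ are identified with the letter nodes listed before its gates. So every node has at most two predecessors, and they precede it in the list.

Fix an infinite input $x_1x_2\cdots$. A letter node has \emph{value} $1$ if its statement is true. A gate has value $1$ if none of its predecessors does. Prompt nodes have value $0$. We add a node $0$, which always has value $1$.

Each node $k\ge1$ has one of $K=|\Sigma|+2$ \emph{types}: gate, prompt, or letter $a$ for some $a\in\Sigma$. We number the types from $1$ to $K$ and write $\kappa(k)$ for the type of $k$. There are two kinds of \emph{wires} $(i,k)$, each with a weight $\omega(i,k)$:
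\begin{itemize}
\item a \emph{data wire} $(i,k)$ of weight $1$, whenever $i\ge1$ is a predecessor of $k$;
\item a \emph{clock wire} $(0,k)$ of weight $3\kappa(k)$, for every $k\ge1$.
\end{itemize}

\paragraph{Step II: Scheduling the nodes}
Node $j$ will be evaluated in round $t_j$. We obtain these rounds from the classical greedy construction of $B_3$ sets; Appendix~\ref{app:one} has the proof.

\begin{lemma}\label{lem:schedule}
There are integers $0=t_0<t_1<t_2<\cdots$ with the following properties.
\begin{enumerate}
\item For $j\ge1$, the number $t_j$ is odd, $t_j\ge t_{j-1}+j+1$, and $t_j=O(j^6)$.
\item If $t_a+t_b+t_c=t_{a'}+t_{b'}+t_{c'}$, then $\{a,b,c\}=\{a',b',c'\}$ as multisets.
\item The numbers $t_0,\dots,t_j$ can be computed in time polynomial in $j$.
\end{enumerate}
\end{lemma}

Since $t_0=0$, the second property also holds for sums of two terms.

A node of value $1$ cannot address its own wires, because all nodes emit the same sequence. It sends a pulse along \emph{every} wire. Accordingly, an \emph{echo} is a triple $(a,i,k)$, where $a$ is a node and $(i,k)$ is a wire. It has weight $\omega(i,k)$ and \emph{arrives} in round $t_a+t_k-t_i$. If $a=i$, it arrives in round $t_k$ and we call it \emph{proper}. Otherwise we call it \emph{stray}.

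\begin{lemma}\label{lem:echo}
\begin{enumerate}
\item No stray echo arrives in a round $t_j$.
\item At most two stray echoes arrive in any one round.
\item Stray echoes of clock wires arrive only in even rounds.
\end{enumerate}
In particular, the echoes that arrive in any one round have total weight at most $6K$.
\end{lemma}

\begin{proof}
Let $(a,i,k)$ be stray. Then $i\notin\{a,k\}$.

If it arrived in round $t_j$, we would have $t_a+t_k=t_j+t_i$. This forces $i\in\{a,k\}$, a contradiction.

If $(a',i',k')$ arrives in the same round as $(a,i,k)$, then
\[ t_a+t_k+t_{i'}=t_{a'}+t_{k'}+t_i . \]
So $\{a,k,i'\}=\{a',k',i\}$ as multisets. As $i\notin\{a,k\}$, we get $i'=i$ and $\{a',k'\}=\{a,k\}$. This leaves at most two possibilities for $(a',i',k')$, including $(a,i,k)$ itself.

If $i=0$, then $a,k\ge1$, and the round $t_a+t_k$ is a sum of two odd numbers.

Finally, a round $t_k$ receives only proper echoes, of total weight at most $3K+2\le 6K$. Any other round receives at most two echoes, each of weight at most $3K$.
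\end{proof}

\paragraph{Step III: Constructing the network}
Choose $\beta$ with $B=\beta^3\ge6K+2$. Different wires have different values of $t_k-t_i$. Indeed, $t_k+t_{i'}=t_{k'}+t_i$ and $k\ne i$ imply $(i,k)=(i',k')$. Moreover, $t_k-t_i-1\ge k\ge1$ for every wire. We can thus define
\[ g_m=\begin{cases}\omega(i,k)&\text{if $m=t_k-t_i-1$ for a wire $(i,k)$,}\\ 0&\text{otherwise,}\end{cases}
\qquad\quad \theta=\sum_{m\ge1}g_mB^{-m}. \]
If $g$ is emitted in round $t_a+1$, then its pulses are exactly the echoes $(a,i,k)$, with the stated weights and arrival rounds.

The controller is of the form described in Section~\ref{sec:count}. Its state records the parity of the round, the last letter received, and three flags: \emph{fire}, \emph{prompt} and \emph{accept}. It emits $g$ exactly in the rounds in which the fire flag is set. The other two flags say whether the state is prompting and accepting. A flag is set for one round at a time, and only by the following rules.

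In round $0$, the controller sets the fire flag for round $1$. In a round $r\ge1$, it first stores the incoming letter, if there is one. If $r$ is odd and $d_r\ge3$, it then writes $d_r=3\kappa+c$ with $c\in\{0,1,2\}$ and sets flags for round $r+1$:
\begin{itemize}
\item If $\kappa$ is the type gate, it sets the fire flag if $c=0$.
\item If $\kappa$ is the type letter $a$, it sets the fire flag if the stored letter is $a$.
\item If $\kappa$ is the type prompt, it sets the prompt flag, and also the accept flag if $c=1$.
\end{itemize}

\begin{proposition}\label{prop:one}
The controller is bounded. It fires exactly in the rounds $t_a+1$ where $a$ has value $1$. It prompts exactly in the rounds $t_j+1$ where $j$ is a prompt node, and its verdict is then the value of the predecessor of $j$.
\end{proposition}

\begin{proof}
The claims about flags hold for rounds $0$ and $1$. Assume that they hold up to round $r\ge1$. Then $e_r(t)$ is the weight of some of the echoes that arrive in round $t$. By Lemma~\ref{lem:echo}, $e_r(t)\le6K\le B-2$. So Lemma~\ref{lem:delay} gives $v_r<1$ and $d_r=e_r(r)$.

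An echo $(a,i,k)$ that arrives in round $r$ satisfies $t_a+1<r$. Hence $d_r$ is the total weight of all echoes that arrive in round $r$ and whose node $a$ has value $1$.

Suppose that $r$ is not of the form $t_k$. If $r$ is even, no flag is set. If $r$ is odd, then by Lemma~\ref{lem:echo} at most two echoes arrive, and they belong to data wires. So $d_r\le2$, and again no flag is set.

Suppose that $r=t_k$. Then $r$ is odd and only proper echoes arrive. Since node $0$ has value $1$, we get $d_r=3\kappa(k)+c$, where $c$ is the number of predecessors of $k$ with value $1$. This gives the right flags if $k$ is a gate or a prompt node. Now let $k$ be a letter node, and let $j$ be the last prompt node before it. The letter requested in round $t_j+1$ is received in round $t_j+2\le t_k$, and no other letter is received up to round $t_k$. So the stored letter is the one that $k$ refers to, and the flags are right in this case too.
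\end{proof}

For the converse direction of Theorem~\ref{thm:one}, we need the following consequence of Koiran's theorem on the weak Blum--Shub--Smale model \cite{Koiran}. Appendix~\ref{app:one} includes a direct proof.

\begin{proposition}\label{prop:upper}
If an $\alpha$ANN with real weights decides $L$ in polynomial time, then $L\in\Ppoly$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The predecessor of the $(n+1)$-st prompt node is the output gate of $C_n$. By Proposition~\ref{prop:one}, the controller decides $L$. That prompt node has an index $j=O(\sum_{k\le n}(s(k)+1))$, and the verdict is given in round $t_j+1=O(j^6)$.

Every shift is an integer, plus $\theta$ if the fire flag is set. So Lemma~\ref{lem:controller} yields a 1ANN with the stated running time in which all weights but one are rational. Every language has circuits of size $2^{O(n)}$. The characterization of $\Ppoly$ follows together with Proposition~\ref{prop:upper}.
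\end{proof}

\begin{remark}
The digit $g_m$ depends only on the nodes $k\le m$. If $L$ is decidable, we can take computable circuits, and then $\theta$ is computable. If $L\in\Ptime$, we can take circuits that are computable in polynomial time, and then $m$ digits of $\theta$ are computable in time polynomial in $m$. The rest of the network depends only on $\Sigma$.
\end{remark}

\section{Concluding remarks}\label{sec:conc}

In the offline protocol, the analog neuron hierarchy collapses to its second level for rational weights, and to its first level for real weights. Both collapses preserve polynomial time. The networks use saturation only at $0$, so the constructions also work with ReLU in place of the saturated-linear function.

\textbf{Limitations.}
Like the earlier simulations, ours rely on exact arithmetic with unbounded precision. They also need unbounded time between input letters, so they do not decide whether 2ANN and 3ANN differ online. The overhead in Theorem~\ref{thm:two} is quadratic, whereas three analog neurons achieve linear overhead \cite{Sima18}. Finally, Theorem~\ref{thm:count} shows that the offline lower bound of \cite{Sima19b,Sima20}, as restated in \cite{Sima22}, is false for real weights. We have not traced the discrepancy to a particular step of its proof.

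\textbf{Future directions.}
The offline separation of rational 1ANN from rational 2ANN was obtained as a special case of that lower bound. We expect the separation to be true, but we do not prove it. By Theorem~\ref{thm:one}, a proof has to use a property of rational weights that computable real weights lack. If the self-weight of the analog neuron is an integer, such a property is at hand: the states have a common denominator, so the language is regular. For a self-weight such as $3/2$, the question seems related to the distribution of the fractional parts of $\xi(3/2)^n$, which is poorly understood \cite{Mahler}. It would also be interesting to know whether two analog neurons can simulate Turing machines with subquadratic overhead.

\appendix

\section{Proof of Lemma~\ref{lem:controller}}\label{app:controller}

Choose a rational $\rho>0$ such that $\rho W^iv\in[0,1]^\alpha$ for $i=0,1,2$ and all $v\in[0,R]^\alpha$. The analog neurons have bias $0$ and are connected among themselves by $W$. Write $y$ for the vector of their states.

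A binary neuron can compute any conjunction or disjunction of binary neurons and their negations, with integer weights. Besides the input neurons, we use three groups of binary neurons.
\begin{enumerate}
\item For each $q\in Q$, a neuron $S'_q$ copies the neuron $S_q$ defined below. For each $a\in\Sigma$, a neuron $I'_a$ copies the input neuron of $a$. For each test $h$, a neuron $T_h$ fires if $\langle c_h,y\rangle\ge\rho e_h$.
\item For each argument $(q,a,\chi)$ of $\delta$, there is a \emph{selector} $G_{q,a,\chi}$. It fires if $S'_q$ is on, the neurons $T_h$ show the pattern $\chi$, and $I'_a$ is the only one of the $I'$ neurons that is on. For $a=\varepsilon$, the last condition is that all $I'$ neurons are off. The neuron $\nxt$ is the disjunction of the $S'_q$ with $q\in P$.
\item For each $q'\in Q$, the neuron $S_{q'}$ is the disjunction of the selectors whose transition leads to $q'$. The neuron $\out$ is the disjunction of the selectors $G_{q,a,\chi}$ with $q\in F$.
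\end{enumerate}
If $\delta(q,a,\chi)=(q',b)$, then the weights from $G_{q,a,\chi}$ to the analog neurons are the coordinates of $\rho b$. Initially $S_{q_0}$ is on and all other neurons have state $0$.

We claim that the following holds at time $3r$. We have $y=\rho v_r$. Among $\nxt$, the selectors, and the neurons $S_q$ and $S'_q$, only $S_{q_r}$ is on. The input neurons show $a_r$. This is true for $r=0$. Assume it for $r$.

At time $3r+1$, only $S'_{q_r}$ is on among the neurons just listed. The neurons $I'_a$ and $T_h$ show $a_r$ and $\chi_r$. No selector was on at time $3r$, so $y=\rho Wv_r$, by the choice of $\rho$.

At time $3r+2$, the selector $G_{q_r,a_r,\chi_r}$ is on and all other selectors are off, as are the neurons $S_q$ and $S'_q$. The neuron $\nxt$ is on if and only if $q_r\in P$. Moreover $y=\rho W^2v_r$.

The excitation of the analog neurons is now $\rho(W^3v_r+b_r)$. Its positive part is $\rho v_{r+1}$, which lies in $[0,1]^\alpha$. So at time $3r+3$ we have $y=\rho v_{r+1}$, and only $S_{q_{r+1}}$ is on among the listed neurons. A letter is presented if and only if $q_r\in P$, and $\out$ is on if and only if $q_r\in F$. This proves the claim and shows that the verdicts agree.

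Only the weights $\rho b$ can be irrational, which gives the first additional statement. For the second, add a neuron $J$ that is the disjunction of the $S'_q$ with $f(q)=1$. It is on exactly at the times $3r+2$ with $f(q_r)=1$. Give it the weight $\rho\theta$ to the analog neuron, and replace the weight $\rho b$ of $G_{q,a,\chi}$ by the rational number $\rho(b-f(q)\theta)$. The excitations are unchanged. \qed

\section{Omitted proofs in Section~\ref{sec:one}}\label{app:one}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Suppose that $t_0,\dots,t_{j-1}$ have the second property. Call them \emph{old}. If adding a larger integer $x$ destroys the property, then there are two different multisets of size three with the same sum. Cancel the copies of $x$ that they have in common, and pad both with copies of $t_0=0$. Some copy of $x$ remains, since otherwise the old numbers would violate the property. So for some $c\in\{1,2,3\}$,
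\[ cx+(\text{a sum of $3-c$ old numbers})=(\text{a sum of $3$ old numbers}). \]
Each such equation determines $x$, and there are at most $j^5+j^4+j^3\le3j^5$ of them.

Let $t_j$ be the least odd integer that is at least $t_{j-1}+j+1$ and solves none of these equations. Then $t_j\le t_{j-1}+j+2+6j^5$, so $t_j=O(j^6)$. The equations can be listed in time polynomial in $j$.
\end{proof}

For Proposition~\ref{prop:upper}, we treat each monomial in the weights as a separate unknown and replace the vector of their values by a short rational vector. This method is due to Maass \cite{Maass} and Koiran \cite{Koiran}. Bergstr\"a{\ss}er et al.\ \cite{BKLZ} state the replacement step in essentially the following form.

\begin{lemma}\label{lem:surrogate}
For every $\mu\in\R^N$ and $m\ge1$, there is a $\mu'\in\Q^N$ of bit size $(Nm)^{O(1)}$ such that $\langle h,\mu'\rangle$ and $\langle h,\mu\rangle$ have the same sign in $\{-,0,+\}$ for all $h\in\Z^N$ with $\|h\|_\infty\le2^m$.
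\end{lemma}

\begin{proof}
For each such $h$, require $\langle h,z\rangle\ge1$, $\langle h,z\rangle=0$ or $\langle h,z\rangle\le-1$, according to the sign of $\langle h,\mu\rangle$. A large positive multiple of $\mu$ solves this finite system. A solvable system of rational linear inequalities in $N$ variables, each of bit size at most $\varphi$, has a rational solution of bit size polynomial in $N$ and $\varphi$, regardless of the number of inequalities \cite[Theorem~10.2]{Schrijver}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $c\in\R^k$ list the weights, biases and initial states of the network. Here $k$ is a constant. Let $T=T(n)$ be the polynomial time bound.

After each update, the state of a neuron is $0$, $1$, or its previous excitation. By induction, every excitation at time $t$ equals $p(c)$ for an integer polynomial $p$ of degree at most $t+2$, whose coefficients have absolute sum at most $(|V|+1)^{t+1}$. Which of the three cases applies is determined by the signs of $p(c)$ and $p(c)-1$.

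Let $\mu$ list the values at $c$ of the $N\le(T+3)^k$ monomials of degree at most $T+2$. Each sign that we need up to time $T$ is the sign of $\langle h,\mu\rangle$ for an integer vector $h$ with entries of $O(T)$ bits. Take as advice the vector $\mu'$ from Lemma~\ref{lem:surrogate}, with $m=O(T)$. A Turing machine can then simulate the network in polynomial time. It stores each state as the coefficient vector of a polynomial, and it obtains each sign from $\langle h,\mu'\rangle$.
\end{proof}

\end{document}
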